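\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf AdS vacua with parametric scale separation\\[3mm] from IIB Calabi--Yau orientifolds}

\vspace{1cm}
{\bf Abstract}
\end{center}

\begin{quotation}
The classical AdS$_4$ vacua of type IIB supergravity that have been proposed as scale separated contain a cycle that cannot be made large in string units. We construct vacua without this defect. They are compactifications on a smooth Calabi--Yau threefold with three-form fluxes and disjoint O5 and anti-O5 planes, whose charges cancel while their tensions add. At large RR flux $N$ the string coupling falls as $1/N$, every internal length grows as $N^{1/2}$, and the AdS radius grows as $N^{3/2}$. For an explicit quotient of the intersection of four quadrics in $\mathbb P^7$ we show that quantised fluxes exist for which the dilaton and all geometric moduli have positive squared mass. We also solve the ten-dimensional equations with localised sources to first order in the backreaction. Supersymmetry is broken at the Kaluza--Klein scale.
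\end{quotation}

\tableofcontents

\section{Introduction}

A flux vacuum describes four-dimensional physics only if its curvature radius $L_{AdS}$ is much larger than the size $L_{KK}$ of the extra dimensions. To trust it within classical supergravity one also needs a weak string coupling and internal cycles that are large in string units. Families of vacua in which these three properties improve together and without bound are rare; see \cite{Coudarchet} for a review.

In four dimensions the standard classical examples are in type IIA, either with a Romans mass \cite{DGKT,CFI} or with metric fluxes \cite{Cribiori,Carrasco}. Their O6 planes have been localised perturbatively \cite{Junghans,MPQT}, and a massive IIA model with a smooth internal space and disjoint O6 planes was found recently \cite{Aggarwal}. A different route relies on Casimir energy. It gives a tachyon-free non-supersymmetric vacuum of M-theory, while its toroidal versions, including the IIB one, are unstable \cite{Aparici}.

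Type IIB candidates were proposed by Petrini, Solard and Van Riet \cite{PSV}, building on \cite{Caviezel1,Caviezel2}. These are supersymmetric O5/O7 compactifications with $\mathrm{SU}(2)$ structure, and the best of them, on nilmanifolds, admit weak coupling, large total volume and scale separation. It was later pointed out in \cite{Cribiori} that some of their cycles shrink in this limit. The difficulty can be read off from the orientifold charges listed in \cite{PSV}. In the notation used there, all three nilmanifold solutions obey
\begin{equation}\label{area}
 \big(\Im z_1\bar z_2\big)^2\;\le\;\left|\frac{N^{(1)}_{O5}N^{(2)}_{O5}}{N^{(1)}_{O7}N^{(2)}_{O7}}\right| .
\end{equation}
The left-hand side is the squared area of an internal two-torus, which therefore stays bounded in string units. Controlled IIB solutions have since been obtained in three dimensions \cite{VanHemelryck}. To our knowledge the four-dimensional problem has remained open; see also \cite{TW}.

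The aim of this paper is to construct classical IIB AdS$_4$ vacua in which every cycle is large. We keep the O5 planes but drop the O7 planes, which removes the origin of \eqref{area}. The O5 charge is cancelled by anti-O5 planes, so no flux is bounded by a tadpole. The result is a family, labelled by an integer $N$, with
\begin{equation}\label{main}
 g_s\propto N^{-1},\qquad L_{KK}\propto N^{1/2},\qquad L_{AdS}\propto N^{3/2},
\end{equation}
in which the shape of the internal space does not change with $N$. The dilaton and all geometric moduli are massive. There is no Romans mass, and there are no metric fluxes, D-branes, orbifold singularities or intersecting sources.

The price is supersymmetry, and the stability we establish is perturbative. As in the IIA constructions, the vacua are derived in a large-flux expansion of classical supergravity and are not exact solutions.

Several ingredients are borrowed. Pairs of O-planes and anti-O-planes arise in Scherk--Schwarz orientifolds of tori \cite{ADS,KKS,AH}, and their negative tension was used for moduli stabilisation in \cite{Silverstein}. The scaling analysis in the dilaton and the volume is of the kind used in \cite{Hertzberg,PSV} and carried out for general O$p$ planes in \cite{TW}. The localisation follows the method of \cite{Junghans}. What is new is a compactification in which these ingredients combine, with the tadpole cancelled and all geometric moduli stabilised.

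Section \ref{sec:gen} states four conditions on a Calabi--Yau orientifold and derives the vacuum from them. Section \ref{sec:sep} treats scale separation and the size of the corrections. In Section \ref{sec:ex} we verify the four conditions in an explicit example. Appendix \ref{app:10d} contains the ten-dimensional solution with localised sources, and Appendix \ref{app:per} a computation of periods needed for the example.

\section{Type IIB AdS$_4$ vacua with O5 and anti-O5 planes}\label{sec:gen}

\subsection{General constraints}

We work in the string frame and set $2\pi\sqrt{\alpha'}=1$. Our first two conditions concern the geometry.
\begin{itemize}
\item[(i)] $X$ is a smooth simply connected Calabi--Yau threefold with $h^{1,1}=1$, and $\Gamma$ is a finite group of automorphisms of $X$ that preserve the holomorphic three-form $\Omega$.
\item[(ii)] There is a character $\chi:\Gamma\to\{\pm1\}$ whose kernel acts freely, while $\Gamma$ itself does not act freely.
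\end{itemize}
If $g\ne1$ has a fixed point, then $\chi(g)=-1$ and $g^2=1$. Since $g$ preserves $\Omega$, its eigenvalues on the tangent space at that point are $(1,-1,-1)$, so its fixed locus is a smooth holomorphic curve. The fixed curves of two different elements are disjoint, because their product lies in $\ker\chi$.

Every $g\in\Gamma$ has a unique lift $\hat g$ to the spin bundle that fixes the covariantly constant spinors. Given a second character $\epsilon:\Gamma\to\{\pm1\}$, we gauge the operators
\begin{equation}\label{lift}
 \hat g\;\Omega_p^{(1-\chi(g))/2}\;\big[(-1)^F\big]^{(1-\epsilon(g))/2},\qquad g\in\Gamma ,
\end{equation}
where $\Omega_p$ is worldsheet parity and $F$ is the spacetime fermion number. They form a group isomorphic to $\Gamma$.

For trivial $\epsilon$ this is the usual supersymmetric O5 orientifold of the smooth manifold $X/\ker\chi$ \cite{GL}. Multiplying an orientifold involution by $(-1)^F$ preserves the tension of its fixed plane and reverses its RR charge \cite{ADS,KKS}. A fixed curve $C$ of $g$ therefore carries an O5 plane if $\epsilon_C\equiv\epsilon(g)=+1$, and an anti-O5 plane if $\epsilon_C=-1$. We take all planes to be of the standard negative-tension type. On the covering space $X$ each has tension $-2$ and charge $-2\epsilon_C$ in D5 units.

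Let $J_0$ be the positive generator of $H^2(X,\mathbb Z)$ and write the K\"ahler class as $\rho J_0$. We define
\begin{equation}
 \kappa=\int_XJ_0^3,\qquad \vol=\tfrac16\kappa\rho^3,\qquad \deg C=\int_CJ_0,\qquad \cT=2\sum_C\deg C>0 .
\end{equation}
The third condition is the cancellation of the D5 tadpole.
\begin{itemize}
\item[(iii)] $\sum_C\epsilon_C\deg C=0$.
\end{itemize}

The metric, the dilaton and $C_2$ are invariant under $\Gamma$, while $B_2$, $C_0$ and $C_4$ transform by $\chi$. Denote by $H^3_+$ the invariant part of $H^3(X,\mathbb R)$ and by $H^3_\chi$ the part that transforms by $\chi$. We turn on harmonic fluxes
\begin{equation}
 F\equiv F_3\in H^3_+,\qquad H\in H^3_\chi .
\end{equation}
They induce no D3 charge, because $\int H\wedge F$ is odd under $\Gamma$.

To satisfy flux quantisation on the quotient we use classes of the form $2\sum_gg^*\eta$ and $2\sum_g\chi(g)g^*\eta'$ with $\eta,\eta'$ integral. The factor of two avoids discrete torsion at the O-planes. Every rational vector in $H^3_+$ or $H^3_\chi$ has a multiple of this form.

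The Hodge norms
\begin{equation}
 \cA(z)=\int_XH\wedge\ast H,\qquad \cB(z)=\int_XF\wedge\ast F
\end{equation}
do not depend on $\rho$. They are functions of the $\Gamma$-invariant complex structure moduli $z^i$ only. The last condition involves these functions.
\begin{itemize}
\item[(iv)] For some non-zero quantised fluxes, the function
\begin{equation}\label{Phi}
 \Phi(z)=\log\cA(z)+4\log\cB(z)
\end{equation}
has a critical point $z_*$ with positive definite Hessian, at which $X$ is smooth.
\end{itemize}

\subsection{The vacuum}

The relevant part of the action, written on the covering space, is
\begin{equation}\label{action}
 S=\frac{2\pi}{|\Gamma|}\int\sqrt{-g}\,\Big[e^{-2\phi}\big(R+4(\partial\phi)^2-\tfrac12|H|^2\big)-\tfrac12|F|^2+e^{-\phi}j\Big],\qquad j=2\sum_C\delta_C .
\end{equation}
The curves are holomorphic, so $\int_Xj=\cT\rho$ independently of the complex structure. Reducing on the Ricci-flat metric gives the Lagrangian $e^{-2\phi}\vol\,R_4-(E_H+E_F-E_O)$ plus kinetic terms, where
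\begin{equation}
 E_H=\tfrac12e^{-2\phi}\cA,\qquad E_F=\tfrac12\cB,\qquad E_O=e^{-\phi}\cT\rho .
\end{equation}
Up to a positive constant, the Einstein-frame potential is
\begin{equation}\label{V}
 V=e^{4\phi}\rho^{-6}\,(E_H+E_F-E_O).
\end{equation}

The equations $\partial_\phi V=\partial_\rho V=0$ read
\begin{equation}
 2E_H+4E_F-3E_O=0,\qquad 6E_H+6E_F-5E_O=0 .
\end{equation}
They give $E_F=4E_H$ and $E_O=6E_H$, so $E_H+E_F-E_O=-E_H$ and the vacuum energy is negative. The four-dimensional Einstein equation then gives $6e^{-2\phi}\vol/L_{AdS}^2=E_H$. Solving these relations, we find
\begin{equation}\label{sol}
 g_s=2\sqrt{\frac{\cA}{\cB}},\qquad \rho=\frac{3\sqrt{\cA\cB}}{2\cT},\qquad L_{AdS}^2=\frac{12\,\vol}{\cA}=\frac{2\kappa\rho^3}{\cA}.
\end{equation}
Substituting back into \eqref{V} leaves
\begin{equation}\label{Vred}
 V_{\rm red}(z)=-2\Big(\frac{2\cT}{3}\Big)^6e^{-\Phi(z)} .
\end{equation}
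By condition (iv), \eqref{sol} evaluated at $z_*$ is an AdS$_4$ critical point of the full potential. Appendix \ref{app:10d} recovers the same equations as the conditions for solving the ten-dimensional equations with localised sources.

\subsection{Stability}

At fixed $z$, the Hessian of \eqref{V} with respect to $(\phi,\log\rho)$ at the point \eqref{sol} is
\begin{equation}
 |V|\begin{pmatrix}14&-18\\-18&30\end{pmatrix},
\end{equation}
which is positive definite. Its Schur complement in the full Hessian is the Hessian of \eqref{Vred}. At $z_*$ this equals $|V|\,\partial\partial\Phi$, which is positive definite by (iv). Hence the dilaton, the volume and all complex structure moduli have strictly positive squared mass.

The remaining light bosons are those of a standard O5 orientifold \cite{GL}, since $(-1)^F$ acts trivially on bosons.
\begin{itemize}
\item There are no axions from $B_2$, $C_0$ or $C_4$, because $H^0$, $H^2$ and $H^4$ are $\Gamma$-invariant.
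\item The four-form gives $\frac12\dim H^3_\chi$ vectors. One of them combines with the spacetime two-form $C_{\mu\nu}$ into a massive field, through the term $H\wedge C_2$ in $F_5$.
\item The mode $C_2\propto J_0$ is a compact axion, which is massless in perturbation theory.
\end{itemize}
There are no open strings and no localised twisted sectors. The light spectrum therefore contains no tachyon.

\section{Scale separation}\label{sec:sep}

Fix fluxes $(H,F_0)$ that satisfy (iv), and set
\begin{equation}
 F=NF_0,\qquad N\in\mathbb N .
\end{equation}
No tadpole restricts $N$. This rescaling shifts $\Phi$ by a constant, so $z_*$ does not move. With $\cB=N^2\cB_0$ and $L_{KK}^2=\rho$, equation \eqref{sol} becomes
\begin{equation}\label{scal}
 g_s=\frac2N\sqrt{\frac{\cA}{\cB_0}},\qquad L_{KK}^2=\frac{3\sqrt{\cA\cB_0}}{2\cT}\,N,\qquad \frac{L_{KK}^2}{L_{AdS}^2}=\frac{2\cT^2}{9\kappa\cB_0}\,\frac1{N^2}.
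\end{equation}
This is the scaling \eqref{main}. The potential is rescaled as a whole, so the moduli masses in AdS units are independent of $N$.

The internal metric is $\rho$ times a fixed smooth metric. The volume of every $p$-cycle thus grows as $N^{p/2}$. The shortest closed geodesic and the distances between the O-planes grow as $N^{1/2}$. In particular the strings in the sectors twisted by $\ker\chi$ are heavy, and there is no winding tachyon.

The same fact controls the Kaluza--Klein spectrum, so we need not rely on the volume as a proxy for it. At leading order the squared masses of the bosonic modes are eigenvalues of the Hodge and Lichnerowicz Laplacians on $X$. These operators are non-negative on a Calabi--Yau manifold \cite{DWW}, and their zero modes are the light fields listed above. Every other eigenvalue is at least $c_*/\rho$, where $c_*>0$ depends only on $z_*$. Fluxes and curvature enter at the scale $1/L_{AdS}$, which is smaller by a factor $1/N$. The massive modes therefore obey
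\begin{equation}
 m^2L_{AdS}^2\gtrsim N^2 .
\end{equation}

\subsection{The size of the corrections}

The corrections to \eqref{V} can be estimated by power counting, using $E_H\sim N^2$.
\begin{itemize}
\item The localised sources perturb the metric and the dilaton at relative order $g_s/\rho\sim N^{-2}$, as shown in Appendix \ref{app:10d}. This includes the force between the O5 and the anti-O5 planes.
\item The part of $F_3$ sourced by the O-planes has periods of order one. It shifts the quantisation condition on the harmonic part by a relative amount $N^{-1}$.
\item The bulk $\alpha'^3R^4$ term is at most of relative order $L_{AdS}^2/\rho^4\sim N^{-1}$. Curvature corrections to the O-plane tension are of relative order $\rho^{-2}\sim N^{-2}$.
\item String loops are suppressed by $g_s^2\sim N^{-2}$. The Casimir energy due to supersymmetry breaking is of order $\rho^{-2}$, that is, of relative order $N^{-4}$.
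\end{itemize}
All of these vanish at large $N$. Since the minimum is non-degenerate, corrections of this size displace it slightly and cannot remove it.

\section{An explicit example}\label{sec:ex}

We now exhibit data $(X,\Gamma,\chi,\epsilon)$ that satisfy (i)--(iv). The manifold is an intersection of four quadrics in $\mathbb P^7$. Free actions on such manifolds were studied in \cite{Beauville,Hua}, but we verify directly the properties of the action that we use.

\subsection{The manifold and the group}

Let the indices $\mu,\nu\in\{0,1,2,3\}$ label the elements of $\mathbb Z_2^2$, with addition written as $\oplus$, so that $1\oplus2=3$. In $\mathbb P^7$, with coordinates $(x_\mu|y_\mu)$, define $X$ by
\begin{equation}\label{X}
 Q_\mu\equiv y_\mu^2-\sum_\nu m_{\mu\oplus\nu}\,x_\nu^2=0,\qquad m_0=1 .
\end{equation}
We parametrise the three coefficients as
\begin{equation}\label{q}
 m_1=q_2q_3,\qquad m_2=q_1q_2q_3,\qquad m_3=q_1q_2^2q_3,\qquad 0<|q_i|\ll1 .
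\end{equation}

With $\{i,j,k\}=\{1,2,3\}$ and $\mu\neq\nu$, the minors of the matrix $(m_{\mu\oplus\nu})$ are, up to sign,
\begin{equation}
\begin{gathered}
 1,\qquad m_k,\qquad m_\mu^2-m_\nu^2,\qquad m_k-m_im_j,\\
 m_k(1+m_i^2+m_j^2-m_k^2)-2m_im_j,\qquad 1-m_1^2-m_2^2-m_3^2+2m_1m_2m_3,
\end{gathered}
\end{equation}
together with the determinant, which is $1+O(q)$. Each of them is a monomial in the $q_i$ times $\pm1+O(q)$, so none vanishes. Any four columns of the $4\times8$ coefficient matrix of \eqref{X} are therefore independent. It follows that every point of $X$ has at least five non-zero coordinates, and that $X$ is smooth. It is a simply connected Calabi--Yau threefold with $h^{1,1}=1$, $b_3=132$ and $\kappa=16$.

The group $\Gamma$ is generated by
\begin{equation}
\begin{aligned}
 \alpha&:\ (x|y)\mapsto(x_1,x_0,x_3,x_2\,|\,y_1,-y_0,y_3,-y_2),\\
 \beta&:\ (x|y)\mapsto(x_0,x_1,-x_2,-x_3\,|\,y_0,y_1,-y_2,-y_3),\\
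 \gamma&:\ (x|y)\mapsto(x_0,-x_1,x_2,-x_3\,|\,y_0,-y_1,-y_2,y_3),\\
 \sigma&:\ (x|y)\mapsto(x_2,x_3,x_0,x_1\,|\,y_2,y_3,y_0,y_1).
\end{aligned}
\end{equation}
Each generator has determinant one and acts on the $Q_\mu$ by an even permutation, so it preserves $\Omega$. This proves (i).

Let $c=\alpha^2$, which maps $(x|y)$ to $(x|-y)$. As projective transformations the generators obey
\begin{equation}
 c^2=\beta^2=\gamma^2=\sigma^2=1,\qquad \sigma\gamma\sigma=c\gamma ,
\end{equation}
and all other pairs of generators commute. Thus $|\Gamma|=32$. These relations allow the characters
\begin{equation}
\begin{array}{c|cccc}
 &\alpha&\beta&\gamma&\sigma\\ \hline
 \chi&-1&+1&-1&-1\\
 \epsilon&+1&-1&+1&+1
\end{array}
\end{equation}

\subsection{Orientifold planes and tadpole}

Each of the seven non-trivial elements of $\langle c,\beta,\gamma\rangle$ changes the sign of exactly four coordinates. A fixed point would have four vanishing coordinates, so these elements act freely. Every element of $\Gamma$ squares to $1$ or to $c$, and those that square to $c$ act freely as well. The elements that remain are the eight involutions
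\begin{equation}\label{inv}
 c^{\,a}\beta^{\,b}\sigma,\qquad c^{\,a}\beta^{\,b}\alpha\gamma\sigma,\qquad a,b\in\{0,1\}.
\end{equation}
All of them have $\chi=-1$, so $\ker\chi$ acts freely.

Each element of \eqref{inv} permutes the coordinates, up to signs, by $\mu\to\mu\oplus2$ or $\mu\to\mu\oplus3$. It is traceless, so its fixed locus in $\mathbb P^7$ consists of two copies of $\mathbb P^3$. It also exchanges the $Q_\mu$ in pairs, so only two quadrics are independent on each $\mathbb P^3$. The fixed locus in $X$, which must be a smooth curve, therefore consists of two elliptic curves of degree four. This proves (ii).

The elements \eqref{inv} have $\epsilon=(-1)^b$. The covering space thus contains eight O5 planes and eight anti-O5 planes, all disjoint and all of degree four. This proves (iii), and gives
\begin{equation}
 \cT=128 .
\end{equation}

The fixed locus of every $g\neq1$ has Euler number zero. The Lefschetz formula then says that $g$ has trace $4$ on $H^3(X)$, so
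\begin{equation}\label{dims}
 \dim H^3_+=\frac{132+4\cdot31}{32}=8,\qquad \dim H^3_\chi=\frac{132-4}{32}=4 .
\end{equation}
There are three invariant complex structure moduli. Appendix \ref{app:per} shows that the $q_i$ are local coordinates for them.

\subsection{The flux norms}

Define linear coordinates $z^i=(z^S,z^T,z^U)$ by
\begin{equation}\label{zq}
 q_1=e^{2\pi i(z^S-4z^T)/6},\qquad q_2=e^{2\pi i(z^T-z^U)},\qquad q_3=e^{2\pi iz^U}.
\end{equation}

\paragraph{The RR flux.} In Appendix \ref{app:per} we show that $q=0$ is a large complex structure point for $H^3_+$, with cubic form
\begin{equation}\label{cubic}
 \cV(z)=(z^T)^2z^S-(z^U)^3 .
\end{equation}
Near such a point there is a real symplectic basis in which the prepotential is proportional to $\cV$, up to an additive constant and exponentially small terms. The flat coordinates differ from $z^i$ by constants and exponentially small terms \cite{Schmid,Morrison,Deligne,HKTY}.

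Consider the real fluxes whose superpotential is $W(z)=e_0+p^i\partial_i\cV(z)$, and write $z^i=a^i+iv^i$. For the purely cubic prepotential their Hodge norm takes the standard form (see for instance \cite{HIMZ})
\begin{equation}\label{norm}
 \cB\propto\frac{W(a)^2}{\cV(v)}+G^{ij}\,\partial_iW(a)\,\partial_jW(a)+G_{ij}\,p^ip^j,\qquad G_{ij}=\frac{\partial_i\cV\,\partial_j\cV}{\cV}-\partial_i\partial_j\cV ,
\end{equation}
where $G_{ij}$ is evaluated at $v$ and $G^{ij}$ is its inverse.

\paragraph{The NSNS flux.} Forgetting $y_0$ and $y_1$ defines a finite map from $X$ onto the smooth threefold
\begin{equation}
 Z=\{Q_2=Q_3=0\}\subset\mathbb P^5 .
\end{equation}
Pull-back embeds the four-dimensional space $H^3(Z)$ in $H^3(X)$. We first use it to produce classes in $H^3_\chi$.

On $Z$, the sign change of a single coordinate fixes a quartic del Pezzo surface, which has Euler number $8$. By the Lefschetz formula it acts as $-1$ on $H^3(Z)$. Counting signs, $c$ and $\beta$ act on $H^3(Z)$ as $+1$, and $\gamma$ acts as $-1$. The element $\alpha$ has four fixed points on $Z$, namely two on each of the lines
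\[
 x_1=\pm x_0,\qquad x_3=\pm x_2,\qquad y_2=y_3=0
\]
with correlated signs. It therefore acts on $H^3(Z)$ as an involution with trace zero.

Let $L\subset H^3(Z,\mathbb R)$ be the two-dimensional eigenspace on which $\alpha=-1$. The subgroup $\langle\alpha,\beta,\gamma\rangle$ acts on $L$ through $\chi$, so
\begin{equation}
 H=\eta-\sigma^*\eta\in H^3_\chi\qquad\text{for }\eta\in L .
\end{equation}
The two terms are orthogonal, because they have opposite parity under $y_0\to-y_0$. Hence $\cA$ is a constant multiple of the Hodge norm of $\eta$.

To compute this norm we use a classical theorem \cite{Reid,Donagi}. For a smooth intersection of two quadrics in $\mathbb P^5$, the Hodge structure on $H^3$ is, up to a Tate twist, that on $H^1$ of the genus-two curve $w^2=\det(uQ_2-Q_3)$. The isomorphism holds locally in families. In our case the curve is
\begin{equation}
 w^2=u\,(u-m_1)(u-m_1^{-1})(u-q_2)(u-q_2^{-1}).
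\end{equation}
Setting $s=u+u^{-1}$ and $w_\pm=w(u\pm1)/u^2$ maps it onto the two elliptic curves
\begin{equation}
 E_\pm:\qquad w_\pm^2=(s\pm2)(s-m_1-m_1^{-1})(s-q_2-q_2^{-1}),
\end{equation}
and its $H^1$ is $H^1(E_+)\oplus H^1(E_-)$. A real Hodge structure of rank two and weight one is irreducible. Thus $L$ projects isomorphically onto one of the two summands.

The Legendre parameter of $E_\pm$ is $q_3(1\pm q_2)^2/(1\pm m_1)^2$. In both cases the modulus of the curve is therefore $\tau=2z^U+\text{const}+O(q)$. A real class on an elliptic curve has norm $|n_0+n_1\tau|^2/\Im\tau$. Choosing $n_1=0$, we obtain a flux $H\in H^3_\chi$ with
\begin{equation}\label{A}
 \cA\propto\frac1{\Im\tau}=\frac{1}{2v^U+\text{const}+O(q)} .
\end{equation}

\subsection{The minimum}

We look for the minimum in the region
\begin{equation}
 z^S=\lambda^3S,\qquad z^T=\lambda^2T,\qquad z^U=\lambda U,
\end{equation}
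where $(S,T,U)$ lies in a fixed neighbourhood of $(i,i,i)$ and $\lambda$ is large. By \eqref{zq} all the $q_i$ are then exponentially small in $\lambda$. The parameter $\lambda$ will be fixed once and for all, and has nothing to do with $N$.

The form of \eqref{norm} is unchanged by real linear changes of coordinates. A rescaling of $\cV$ can be absorbed in $e_0$ and in the overall factor. We may therefore apply \eqref{norm} in the variables $(S,T,U)$, with $\cV=T^2S-\lambda^{-4}U^3$. We choose $e_0=-1$, $p^S=p^T=1$ and $p^U=\sqrt2\lambda^2/3$, so that
\begin{equation}
 W=-1+T^2+2ST-\sqrt2\,\lambda^{-2}U^2 .
\end{equation}
Write $S=a_S+iv_S$, and similarly for $T$ and $U$. Then
\begin{equation}
 G_{SS}=\frac{v_T^2}{v_S}+O(\lambda^{-4}),\qquad G_{TT}=2v_S+O(\lambda^{-4}),\qquad G_{UU}=6\lambda^{-4}v_U+O(\lambda^{-8}),
\end{equation}
and the off-diagonal entries are $O(\lambda^{-4})$. Inserting this in \eqref{norm} gives
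\begin{equation}
 \cB\propto b(S,T)+\frac43\,\frac{|U|^2}{v_U}+O(\lambda^{-2}),
\end{equation}
where
\begin{equation}
 b=\frac{(a_T^2+2a_Sa_T-1)^2+4a_T^2v_S^2+2(a_S+a_T)^2v_T^2}{v_Sv_T^2}+\frac{v_T^2}{v_S}+2v_S .
\end{equation}
The corrections to the cubic prepotential only contribute terms that vanish as $\lambda\to\infty$. All error terms are uniform, together with their derivatives, since they are built from holomorphic functions of the moduli.

Combining this with \eqref{A}, we find that $\Phi$ converges, up to an additive constant and together with its first and second derivatives, to
\begin{equation}
 \Phi_\infty=-\log v_U+4\log\Big(b(S,T)+\frac43\,\frac{|U|^2}{v_U}\Big).
\end{equation}
Around $S=T=i$ one has $b=4+2|\delta S|^2+4|\delta T|^2+\dots$. Expanding around $(i,i,i)$ then gives
\begin{equation}
 \Phi_\infty=\text{const}+\tfrac32|\delta S|^2+3|\delta T|^2+(\delta a_U)^2+\tfrac38(\delta v_U)^2+\text{cubic terms}.
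\end{equation}
This is a non-degenerate minimum in all six real directions.

By the implicit function theorem, the exact function $\Phi$ has a non-degenerate minimum nearby for every sufficiently large $\lambda$. Fix one such $\lambda$. The minimum also survives small changes of $(F,H)$ in $H^3_+\oplus H^3_\chi$, and the rational vectors are dense in this space. We can therefore take $F$ and $H$ to be rational. Multiplying them by integers shifts $\Phi$ by a constant, so we can take them to be quantised. This proves (iv).

With $\kappa=16$ and $\cT=128$, the resulting vacua have
\begin{equation}
 g_s=\frac2N\sqrt{\frac{\cA}{\cB_0}},\qquad L_{KK}^2=\frac{3\sqrt{\cA\cB_0}}{256}\,N,\qquad \frac{L_{KK}^2}{L_{AdS}^2}=\frac{2048}{9\,\cB_0}\,\frac1{N^2},
\end{equation}
where $\cA$ and $\cB_0$ are positive constants that do not depend on $N$.

\section{Discussion}

We have shown that classical type IIB supergravity with orientifold sources has AdS$_4$ vacua in which weak coupling, large cycles and scale separation are achieved together and parametrically. The dilaton and all geometric moduli are stabilised at a local minimum of the potential. This realises the regime sought in \cite{PSV}, without the small cycles identified in \cite{Cribiori}.

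Two features make the construction work. The anti-O5 planes supply negative tension without leaving a charge for the fluxes to cancel. The condition $h^{1,1}=1$ removes all K\"ahler moduli other than the volume, which matters because the three-form fluxes give no mass to such moduli.

Several questions remain open.
\begin{itemize}
\item We have not found supersymmetric IIB vacua with these properties. Ours are expected to decay non-perturbatively \cite{OV}, and we have not computed the rate.
\item The tadpole is cancelled in the integral homology of $X$. We have not examined possible torsion charges in the K-theory of the quotient.
\item We have proved that suitable flux quanta exist, but we have not listed them. That would require the integral period basis, and it would show how large $N$ has to be in practice.
\item The backreaction has been solved to first order only. Because the sources are disjoint, the region near each of them is at leading order that of a single flat O5 plane. These vacua may therefore be a convenient setting in which to go to higher orders.
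\end{itemize}

\appendix

\section{The ten-dimensional solution with localised sources}\label{app:10d}

Define $H_M\cdot H_N=\frac12H_{MPQ}H_N{}^{PQ}$, and let $\Pi^C$ be the projector onto the worldvolume of the plane wrapping $C$. The Einstein and dilaton equations that follow from \eqref{action} are
\begin{align}
 R_{MN}+2\nabla_M\nabla_N\phi&=\tfrac12H_M\cdot H_N+\tfrac12e^{2\phi}\big(F_M\cdot F_N-\tfrac12g_{MN}|F|^2\big)\nonumber\\
 &\quad+\tfrac12e^\phi\sum_C\delta_C\big(2\Pi^C_{MN}-g_{MN}\big),\label{ein}\\
 \nabla^2\phi-2(\partial\phi)^2&=-\tfrac12|H|^2+\tfrac12e^{2\phi}|F|^2-\tfrac12e^\phi j .
\end{align}
We have omitted terms quadratic in $F_1$ and $F_5$, which turn out to be of higher order.

We measure lengths in units of $L_{KK}$. By \eqref{scal}, the quantities $H$, $g_sF$ and $1/L_{AdS}$ are then of order $N^{-1}$, and $g_sj$ is of order $N^{-2}$. We look for a solution
\begin{equation}
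 \d s^2=e^{2w}\d s^2_{AdS_4}+(g_{mn}+h_{mn})\,\d y^m\d y^n,\qquad \phi=\log g_s+\varphi ,
\end{equation}
where $g_{mn}$ is the Calabi--Yau metric and $w$, $h_{mn}$ and $\varphi$ are of order $N^{-2}$. We solve all the equations up to errors of order $N^{-3}$, away from the sources.

\subsection{The form fields}

The Bianchi identity for $F_3$ is solved by adding to the harmonic flux a coexact form $F_s$ with
\begin{equation}
 \d F_s=-2\sum_C\epsilon_C\,\delta_4(C).
\end{equation}
Such a form exists by condition (iii), and $g_sF_s$ is of order $N^{-2}$.

The fluxes also source $F_1$ and $F_5$, through
\begin{equation}
 \d\ast F_1\propto H\wedge\ast F,\qquad \d F_5\propto H\wedge F .
\end{equation}
We take $F_1$ and $\ast F_5$ to be gradients, which turns these into two Poisson equations on $X$. Both right-hand sides transform by $\chi$ and so integrate to zero. The equations can therefore be solved, with $g_sF_1$ and $g_sF_5$ of order $N^{-2}$. All other terms in the form equations are of order $N^{-3}$ or smaller.

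\subsection{The metric and the dilaton}

Let $\Delta=-\nabla^2$ and let $\Delta_L$ be the Lichnerowicz Laplacian. At order $N^{-2}$ the remaining equations are
\begin{align}
 \Delta w&=3L_{AdS}^{-2}-\tfrac14g_s^2|F|^2+\tfrac14g_sj,\label{w}\\
 \Delta\varphi&=\tfrac12|H|^2-\tfrac12g_s^2|F|^2+\tfrac12g_sj,\label{dil}\\
 \tfrac12\Delta_Lh_{mn}+\nabla_{(m}\xi_{n)}&=\Sigma_{mn}+\nabla_m\nabla_n(4w-2\varphi).\label{h}
\end{align}
Here $\xi_n=\nabla^mh_{mn}-\frac12\nabla_nh^m{}_m$, and $\Sigma_{mn}$ is the internal part of the right-hand side of \eqref{ein}, evaluated on the background.

Equations \eqref{w} and \eqref{dil} can be solved if and only if their right-hand sides integrate to zero:
\begin{equation}\label{int1}
 \frac{12\,\vol}{L_{AdS}^2}=g_s^2\cB-g_s\cT\rho,\qquad \cA-g_s^2\cB+g_s\cT\rho=0 .
\end{equation}

For \eqref{h} we first solve $\frac12\Delta_Lh=\Sigma$. This requires $\Sigma$ to be orthogonal to the $\Gamma$-invariant zero modes of $\Delta_L$, which are the metric itself and the invariant complex structure deformations. The sources do not couple to the latter, because $\Pi^C$ is Hermitian. The conditions are therefore
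\begin{equation}\label{int2}
 3\cA-g_s\cT\rho=0,\qquad \partial_i\cA+g_s^2\,\partial_i\cB=0 .
\end{equation}
Together, \eqref{int1} and \eqref{int2} are equivalent to \eqref{sol} and $\partial_i\Phi=0$.

It remains to show that this solution has $\xi_n=\nabla_n(4w-2\varphi)$. The stress tensor of a harmonic form is conserved. Holomorphic curves are minimal, so $\nabla^m(\delta_C\Pi^C_{mn})=0$. These two facts give
\begin{equation}
 \nabla^m\Sigma_{mn}-\tfrac12\nabla_n\Sigma^m{}_m=-\tfrac12\nabla_n|H|^2 .
\end{equation}
On a Ricci-flat space the map $h\mapsto\xi$ intertwines $\Delta_L$ and $\Delta$, so $\Delta\xi_n=-\nabla_n|H|^2$. On the other hand, \eqref{w} and \eqref{dil} give
\begin{equation}
 \Delta(4w-2\varphi)=12L_{AdS}^{-2}-|H|^2 .
\end{equation}
The one-form $\xi-\d(4w-2\varphi)$ is thus harmonic, and it vanishes because $b_1(X)=0$. This completes the solution of \eqref{h}.

At a distance $r$ from a source the perturbations grow as $g_s\alpha'/r^2$, as they do for a flat O5 plane. The expansion fails only within tubes whose radius is of order $L_{KK}/N$.

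\section{Computation of the periods}\label{app:per}

We derive \eqref{cubic} by evaluating one period asymptotically as the volume of a polytope. This is a standard tropical method; see for instance \cite{AGIS}.

Take $q_i=e^{-\Lambda s_i}$ with $s_i>0$ and $\Lambda\to\infty$, and write $m_k=e^{-t_k}$. By \eqref{q},
\begin{equation}\label{cone}
 0<t_1<t_2<t_3<t_1+t_2 .
\end{equation}
The points of $X$ with real $x_\mu$ and positive $y_\mu$ form a three-sphere. On it, the residue form $\Omega$ is a constant multiple of $\sum_\mu(-1)^\mu x_\mu\,\d x_0\cdots\widehat{\d x_\mu}\cdots\d x_3/(y_0y_1y_2y_3)$. Setting $x_\mu^2=e^{\xi_\mu}$, its period is a constant multiple of
\begin{equation}
 \varpi=\int_{\mathbb R^4/\mathbb R}\d^3\xi\;f(\xi),\qquad f=\prod_\mu\Big(1+\sum_{\nu\ne\mu}e^{\xi_\nu-\xi_\mu-t_{\mu\oplus\nu}}\Big)^{-1/2}.
\end{equation}

Let $D(\xi)=\max_{\mu\neq\nu}(\xi_\nu-\xi_\mu-t_{\mu\oplus\nu})$, and let $P$ be the polytope $\{D\le0\}$. Inside $P$ we have $1-6e^{D}\le f\le1$, and outside it we have $0\le f\le e^{-D/2}$. The region $r\le D\le r+1$ has volume $O\big((\Lambda+|r|)^2\big)$. Hence
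\begin{equation}\label{asym}
 \varpi=\mathrm{Vol}(P)+O(\Lambda^2).
\end{equation}

Introduce the coordinates
\begin{equation}
 2\zeta_1=\xi_0+\xi_1-\xi_2-\xi_3,\qquad 2\zeta_2=\xi_0-\xi_1+\xi_2-\xi_3,\qquad 2\zeta_3=\xi_0-\xi_1-\xi_2+\xi_3 .
\end{equation}
In these coordinates $P$ is given by
\begin{equation}
 |\zeta_2|+|\zeta_3|\le t_1,\qquad |\zeta_1|+|\zeta_3|\le t_2,\qquad |\zeta_1|+|\zeta_2|\le t_3 .
\end{equation}
In the range \eqref{cone}, the volume of its positive octant is
\begin{align}
 \int_{\substack{\zeta_2,\zeta_3\ge0\\ \zeta_2+\zeta_3\le t_1}}\min(t_2-\zeta_3,\,t_3-\zeta_2)
 &=\frac{t_1^2t_2}{2}-\frac{t_1^3}{6}-\int_{t_3-t_2}^{t_1}(u-t_3+t_2)\,\frac{t_1-u}{2}\,\d u\nonumber\\
 &=\frac1{12}\Big[t_1^2(6t_2-2t_1)-(t_1+t_2-t_3)^3\Big].
\end{align}
By \eqref{q} and \eqref{zq}, the combinations $6t_2-2t_1$, $t_1$ and $t_1+t_2-t_3$ are $2\pi$ times the imaginary parts of $z^S$, $z^T$ and $z^U$. So $\mathrm{Vol}(P)$ is proportional to $\cV(\Im z)$.

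We now pass from this one period to all of them. The family is smooth over a punctured polydisc in the $q_i$. By the monodromy and regularity theorems \cite{Schmid}, the period has an expansion
\begin{equation}
 \varpi=\sum_nq^n\,p_n(\log q),
\end{equation}
where the $p_n$ are polynomials, and the exponents $n\in\mathbb Q^3$ are bounded below and have bounded denominators. If an exponent with a negative entry occurred, $\varpi$ would grow exponentially in $\Lambda$ for some generic choice of the $s_i$. This would contradict \eqref{asym}. Hence $\varpi=p_0(\log q)$ up to exponentially small terms, and $p_0$ is a cubic polynomial whose leading part is proportional to $\cV$.

On a finite cover of the punctured polydisc the monodromies are unipotent. Their logarithms map periods to periods and act on $p_0$ as the derivatives $\partial/\partial z^i$. The derivatives of all orders of $p_0$ include eight polynomials with the independent leading terms
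\begin{equation}
 \cV;\qquad (z^T)^2,\ \ z^Sz^T,\ \ (z^U)^2;\qquad z^S,\ \ z^T,\ \ z^U;\qquad 1 .
\end{equation}
Since $\Omega$ lies in the complexification of $H^3_+$, which has dimension eight by \eqref{dims}, the corresponding periods form a basis. There is thus one regular period and there are three periods with independent single logarithms. This shows that the $z^i$ are local coordinates on the invariant moduli space, and that $q=0$ is a point of maximal unipotent monodromy with cubic form \eqref{cubic}.

\end{document}
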